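\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\B}{\mathsf B}
\newcommand{\m}{\mathsf m}
\newcommand{\dgr}{\mathrm d_{\mathrm{gr}}}
\DeclareMathOperator{\diam}{diam}

\title{A necessary and sufficient condition for the convergence\\ of the generalised R\'emy algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the generalised R\'emy algorithm, finite graphs $G_1,G_2,\dots$ are grafted one after the other in the middle of uniformly chosen edges. S\'enizergues proved that the rescaled graphs converge almost surely to a space given by a line-breaking construction, provided that the sizes of the $G_n$ have an average, approached at a polynomial rate, and stay polynomially below a critical order. We characterise the sequences for which this convergence holds, with no assumption on the sizes or the shapes of the graphs. The criterion is deterministic and involves an effective conductance. For i.i.d.\ graphs it reduces to two moment conditions. The same method gives an explicit classification of the sequences of lengths whose line-breaking tree is bounded, which solves a problem of Amini, Devroye, Griffiths and Olver.
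\end{abstract}

\section{Introduction}

We first describe the model and state the general criterion. Its explicit forms come next.

\subsection{The generalised R\'emy algorithm and its scaling limit}

Let $(G_n)_{n\ge1}$ be finite connected rooted graphs, possibly with loops and multiple edges. Write $a_n$ for the number of edges of $G_n$, and suppose $a_1\ge1$. Set $H_1=G_1$. To obtain $H_{n+1}$, subdivide a uniformly chosen edge of $H_n$ and identify the new vertex with the root of $G_{n+1}$. Single edges give R\'emy's algorithm. S\'enizergues \cite[Proposition 1]{S} proved that if
\begin{equation}\label{old}
a_1+\dots+a_n=cn+O(n^{1-\epsilon})\quad\text{and}\quad a_n\le n^{c'+o(1)},\qquad\text{with } c,\epsilon>0,\ c'<\tfrac1{c+1},
\end{equation}
then $(H_n,n^{-1/(c+1)}\dgr,\mu_{\rm unif})$ converges almost surely in the Gromov--Hausdorff--Prokhorov (GHP) topology. We replace \eqref{old} by a necessary and sufficient condition.

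\paragraph{The normalisation and the limit.}
The graph $H_n$ has $W_n=a_1+\dots+a_n+n-1\ge n$ edges. Put
\[
s_n=\prod_{k=1}^{n-1}\Big(1+\frac1{W_k}\Big).
\]
An edge of $H_n$ becomes a path in $H_N$, and the length of this path divided by $s_N$ has a positive finite limit as $N\to\infty$ (Section~\ref{sec:cont}). Giving each edge of $H_n$ its limiting length defines a metric graph $\cH_n$. These spaces increase with $n$, and we call $\cH$ the completion of their union. Under \eqref{old}, $s_n/n^{1/(c+1)}$ has a positive finite limit, and $\cH$ is the line-breaking space of \cite{S} up to this factor.

\paragraph{Two deterministic quantities.}
Let $e$ be an edge of $G_k$. When the edges of $G_k$ have lengths $\ell=(\ell_f)$, let $D_e(\ell)$ be the distance from the root to the nearer endpoint of $e$. With $(\xi_f)$ independent standard exponential variables, set
\[
y_N(e)=\E\, D_e\big((\xi_f/s_k+1/s_N)_f\big),\qquad N\ge k .
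\]
Let $d(e)=D_e(1,\dots,1)$. Then $y_N(e)\le2d(e)/s_k$, and $y_N(e)\ge d(e)/s_k$ if $G_k$ is a tree. A \emph{chain} is a sequence $\gamma=(e_1,\dots,e_r)$ of edges $e_i\in G_{k_i}$ with $k_1<\dots<k_r$. Its length is
\begin{equation}\label{norm}
\|\gamma\|=\sup_N\sum_{i:\,k_i\le N}y_N(e_i).
\end{equation}

Fix $t>0$ and $m\ge1$. Independently for each $k>m$, select at most one edge of $G_k$, each edge having probability $1/W_k$. Let $\pi_m(t)$ be the probability that the selected edges contain a chain of length greater than $t$.

Next, let $\psi(z)=z/(1+z)$ and $\psi(\infty)=1$. Given a horizon $N$, put $v_N(\gamma)=\infty$ if $\|\gamma\|>t$ and $v_N(\gamma)=0$ otherwise. For chains $\gamma$ in $G_{m+1},\dots,G_{k-1}$, define by backward induction
\begin{equation}\label{recintro}
v_{k-1}(\gamma)=\frac{W_{k-1}}{W_k}\,v_k(\gamma)+\psi\bigg(\frac{v_k(\gamma)+\sum_{e\in G_k}v_k(\gamma e)}{W_k}\bigg).
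\end{equation}
As $N\to\infty$, $v_m(\emptyset)$ increases to a limit $\cC_m(t)\in[0,\infty]$. We call it the \emph{conductance}, since $\psi(z)$ is the conductance of a unit resistor in series with a conductance $z$.

\begin{theorem}\label{main}
Let $(G_n)_{n\ge1}$ be arbitrary, and consider the conditions
\begin{gather}
\sum_{n\ge1}\frac{a_n}{W_ns_n}<\infty\quad\text{and}\quad\log(1+a_n)=o(s_n),\tag{A}\label{A}\\
\lim_{m\to\infty}\pi_m(t)=\lim_{m\to\infty}\cC_m(t)=0\quad\text{for every }t>0.\tag{B}\label{B}
\end{gather}
\begin{enumerate}
\item[(i)] If both hold, then almost surely $\cH$ is compact, the normalised length measures of the $\cH_n$ converge weakly to a probability $\mu$, and
\[
(H_n,s_n^{-1}\dgr,\mu_n)\longrightarrow(\cH,\mathrm d,\mu)\qquad\text{in the GHP topology.}
\]
Here $\mu_n$ is the probability proportional to the degrees. One may take $\mu_n=\mu_{\rm unif}$ instead whenever $W_n=O(|V(H_n)|)$, in particular if $W_n=O(n)$ or if the $G_n$ are trees.
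\item[(ii)] If one of them fails, then almost surely either $\cH$ is not compact, or $(H_n,s_n^{-1}\dgr)$ does not converge to $\cH$ in the Gromov--Hausdorff topology.
\end{enumerate}
\end{theorem}

In \eqref{B}, the quantity $\pi_m$ controls the branch leading to a typical point and $\cC_m$ controls the exceptional branches. Condition \eqref{A} controls the fluctuations of the edge lengths. It always holds when $W_n=O(n)$, since $s_n$ then grows at least polynomially and $\sum_{n<k\le2n}a_k/W_k$ is bounded. For stars rooted at their centre, \eqref{B} is trivial and \eqref{A} is the whole criterion. For instance, stars with $\lceil\kappa\log(n+1)\rceil$ edges give $s_n\asymp(\log n)^{1/\kappa}$, and the convergence holds exactly when $\kappa<1$.

\subsection{Explicit forms of the criterion}

\paragraph{A series test.}
For a non-negative sequence $(h_n)$ tending to $0$, we write $(h_n^\downarrow)$ for its decreasing rearrangement.

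\begin{corollary}\label{series}
Assume \eqref{A}, and let $h_n=\diam(G_n)/s_n$. If $h_n\to0$, $\sum_na_nh_n/W_n<\infty$ and $\sum_nh_n^\downarrow/n<\infty$, then \eqref{B} holds.
\end{corollary}

In particular, it suffices that $W_n=O(n)$ and $\diam(G_n)=O(s_n/(\log n)^{1+\epsilon})$. This already contains \eqref{old}.

\paragraph{Independent graphs.}
For i.i.d.\ graphs, \eqref{old} requires that the number of edges have a moment of order greater than $c+1$. The exact condition is as follows.

\begin{corollary}\label{iid}
Let $(G_n)_{n\ge2}$ be i.i.d.\ with $c=\E[a_2]\in(0,\infty)$. If
\[
\E[a_2\log^+a_2]<\infty\qquad\text{and}\qquad\E[\diam(G_2)^{c+1}]<\infty,
\]
then $(H_n,n^{-1/(c+1)}\dgr,\mu_{\rm unif})$ converges almost surely in the GHP topology to a compact space that is not a point. Otherwise $n^{-1/(c+1)}\diam(H_n)$ is almost surely unbounded.
\end{corollary}

\paragraph{Trees of critical size, and line-breaking trees.}
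We now treat two models at once. Each comes with numbers $L_k,h_k$ and functions $q_k$ on $(0,\infty)$.
\begin{enumerate}
\item[(a)] The $G_k$ are trees, $a_1+\dots+a_n\asymp n$ and $a_n=O(s_n)$. This allows sizes of the critical order $n^{1/(c+1)}$, which \eqref{old} excludes. Put $L_k=W_k/s_k$, $h_k=\max_{e\in G_k}d(e)/s_k$ and $q_k(z)=\#\{e\in G_k:d(e)\ge zs_k\}/W_k$.
\item[(b)] Segments of deterministic lengths $\ell_1,\ell_2,\dots>0$ are glued successively, by one end, at uniform points of the existing tree, and $\mathcal T$ is the completion of the result. We assume that $(\ell_k)$ is bounded and not summable, since otherwise $\mathcal T$ is unbounded or has finite length. Put $L_k=\ell_1+\dots+\ell_k$, $h_k=\ell_k$ and $q_k(z)=\mathbf 1_{\{\ell_k\ge z\}}\ell_k/L_k$.
\end{enumerate}
Let $\Pi_{m,n}(z)=\sum_{m<k\le n}q_k(z)$. A pair formed by an integer $r\ge1$ and a real $z>0$ is \emph{admissible} for the interval $(m,n]$ if
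\[
\#\{k\in(m,n]:h_k\ge z\}\ge L_m\qquad\text{and}\qquad\big(r/\Pi_{m,n}(z)\big)^{r-1}\le L_m .
\]
Let $g(m,n)$ be the supremum of $rz$ over admissible pairs. Empty maxima and suprema are $0$. Call $(m,n]$ \emph{long} if $L_n\ge L_m^2$. The condition is
\begin{equation}\tag{E}\label{Econd}
\sum_k\int_0^\infty q_k(z)\,dz<\infty,\quad\text{and}\quad\sum_ig(m_i,n_i)<\infty\ \text{ for all disjoint long intervals }(m_i,n_i].
\end{equation}

\begin{theorem}\label{explicit}
In case (a), the convergence of Theorem~\ref{main} holds if and only if \eqref{Econd} does. In case (b), $\mathcal T$ is almost surely compact if \eqref{Econd} holds, and almost surely unbounded otherwise.
\end{theorem}

\subsection{Scope of the results and earlier work}

\paragraph{Growing graphs.}
The almost sure convergence of R\'emy's algorithm is proved in \cite{CH13}. Particular sequences $(G_n)$ were studied by Haas and Stephenson \cite{HS15,HS21} and by Ross and Wen \cite{RW}. The most general result we know of is that of \cite{S}. Its proof bounds the contribution of each $G_k$ by a diameter, and relies on a representation by a weighted recursive tree with random weights \cite{S21}. We work with a weighted recursive tree with deterministic weights, and compare distances in both directions. Theorem~\ref{main} concerns almost sure convergence to $\cH$. We do not study weaker modes of convergence or other limits.

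\paragraph{Line-breaking trees.}
Amini, Devroye, Griffiths and Olver \cite{ADGO} asked for a classification of the sequences $(\ell_k)$ for which $\mathcal T$ is bounded. For decreasing sequences they obtained the criterion $\sum\ell_k/k<\infty$, and they asked whether a criterion of this kind applies in general to $(\ell_k^\downarrow)$. Curien and Haas \cite{CH17} proved compactness when $\ell_k\le k^{-\alpha+o(1)}$ with $\alpha>0$. They also showed that the first series in \eqref{Econd} governs the height of a typical point. Theorem~\ref{explicit} gives the classification, and Remark~\ref{rearr} shows that $\sum\ell_k^\downarrow/k<\infty$ is sufficient but not necessary. For inhomogeneous continuum random trees, which come from a different line-breaking construction, compactness was characterised by Blanc-Renaudie \cite{BR}.

\paragraph{Methods.}
The idea that a conductance should decide the existence of exceptional branches comes from Lyons' theorem on independent percolation on trees \cite{L}. The branches of a weighted recursive tree are not independent in that sense, and we give a direct martingale proof. The description of a typical branch by independent variables is taken from \cite{CH17}; see also \cite{MU}. The embedding in continuous time is classical \cite{AN,K}. The decompositions by sizes and by doubly exponential scales are standard devices of chaining.

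\subsection{Organisation of the paper}

Section~\ref{sec:wrt} contains a two-sided estimate for the longest ancestral line of an arbitrary weighted recursive tree. Section~\ref{sec:add} makes it explicit under a regularity assumption. Section~\ref{sec:appl} applies these results to the graphs $H_n$ and proves the statements above. An estimate on first-passage distances is proved in Appendix~\ref{app}.

\section{Ancestral lines in weighted recursive trees}\label{sec:wrt}

\subsection{Definitions}

\paragraph{Blocks and lines.}
Let $\B_1,\B_2,\dots$ be disjoint finite sets, called \emph{blocks}, whose points $x$ have masses $\m(x)>0$. Suppose $\B_1\ne\emptyset$. Let $W_n$ be the mass of $\B_{\le n}=\B_1\cup\dots\cup\B_n$ and let $p_n=\m(\B_n)/W_n$. Let $(U_n)_{n\ge2}$ be independent, with $U_n$ chosen in $\B_{\le n-1}$ proportionally to mass. We regard $U_n$ as the parent of every point of $\B_n$, and we write $\E_n$ for the expectation given $U_2,\dots,U_n$.

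A \emph{chain} is a finite sequence of points with strictly increasing block indices. The \emph{line} $\gamma(x)$ is the chain formed by the ancestors of $x$, including $x$. We write $J(x)$ for its set of block indices, and $\gamma_m(x)$ for its part in the blocks of index greater than $m$.

\paragraph{The typical line.}
Let $(X_k)$ be independent, where $X_k=x$ with probability $\m(x)/W_k$ for $x\in\B_k$, and $X_k$ is absent with probability $1-p_k$. Then
\begin{equation}\label{spine}
\gamma(U_{n+1})\ \text{ has the law of }\ (X_1,\dots,X_n).
\end{equation}
This follows by induction. The point $U_{n+1}$ equals $x\in\B_n$ with probability $\m(x)/W_n$, and its line is then $\gamma(U_n)x$. Conditionally on $U_{n+1}\notin\B_n$, it has the law of $U_n$.

\paragraph{Lengths and conductances.}
Let $\|\cdot\|$ be any real function on chains such that $\|\emptyset\|=0$ and, for every concatenation,
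\begin{equation}\label{gauge}
\max(\|\gamma\|,\|\gamma'\|)\le\|\gamma\gamma'\|\le\|\gamma\|+\|\gamma'\|.
\end{equation}
Put
\[
R_m=\sup_x\|\gamma_m(x)\|,\qquad\pi_m(t)=\P\Big(\sup_n\|(X_{m+1},\dots,X_n)\|>t\Big).
\]
Define $\cC_m(t)$ as in the introduction, with the recursion
\begin{equation}\label{rec}
v_{k-1}(\gamma)=(1-p_k)v_k(\gamma)+\psi(\bar v_k(\gamma)),\qquad\bar v_k(\gamma)=\frac1{W_k}\sum_{x\in\B_k}\m(x)v_k(\gamma x).
\end{equation}
Since $p_k<1$ for $k\ge2$ and $\psi\le1$, we have $v_k(\gamma)=\infty$ exactly when $\|\gamma\|>t$.

\begin{theorem}\label{wrt}
For all $m\ge1$ and $t>0$,
\[
\P(R_m>t)\ge\max\big(\pi_m(t),\,1-\e^{-\cC_m(t)}\big).
\]
If $\cC_n(t)<1$ for all $n\ge m$, then
\[
\P(R_m>3t)\le6\,\pi_m(t).
\]
The event $\{R_m\to0\}$ has probability $1$ if \eqref{B} holds, and probability $0$ otherwise.
\end{theorem}

\subsection{Proof of Theorem \ref{wrt}}

Fix a horizon $N$. All indices $n$ below lie between $m$ and $N$.

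\paragraph{Lower bound.}
The inequality $\P(R_m>t)\ge\pi_m(t)$ follows from \eqref{spine}. For the other one, set
\[
Y_n=\frac1{W_n}\sum_{x\in\B_{\le n}}\m(x)v_n(\gamma_m(x)),\qquad\zeta_n=\bar v_n(\gamma_m(U_n)).
\]
By \eqref{rec}, $Y_n=Y_{n-1}+\zeta_n-\E_{n-1}\psi(\zeta_n)$. Since $\e^{-z}\le1-\psi(z)$, we have
\[
\E_{n-1}\e^{-\zeta_n}\le\exp(-\E_{n-1}\psi(\zeta_n)),
\]
so $(\e^{-Y_n})$ is a supermartingale. Now $Y_m=v_m(\emptyset)$, and $Y_N=0$ on $\{R_m\le t\}$. Thus $\P(R_m\le t)\le\e^{-v_m(\emptyset)}$, and we let $N\to\infty$.

\paragraph{Upper bound.}
We first reverse the last inequality for variables that often vanish. If $\zeta\in[0,\infty]$ and $\P(\zeta=0)\ge1/2$, then
\begin{equation}\label{reverse}
\E\,\e^{-4\zeta}\ge\e^{-4\E\psi(\zeta)}.
\end{equation}
Indeed $(1+\e^{-4z})/2\ge\e^{-2\psi(z)}$ for $z\ge0$. The two sides agree at $0$, and their logarithmic derivatives satisfy $-4/(1+\e^{4z})\ge-2/(1+z)^2$. Write the law of $\zeta$ as the average of $\delta_0$ and the law of some $\zeta'$. Jensen's inequality gives $\E\e^{-4\zeta}\ge\E\e^{-2\psi(\zeta')}\ge\e^{-2\E\psi(\zeta')}$, which is \eqref{reverse}.

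Call $x$ \emph{high} if $\|\gamma_m(x)\|>t$. Descendants of high points are high. For a high point $x$, let $\gamma^+(x)$ be the part of its line strictly after the first high point. Let $f_n$ be the proportion of the mass of $\B_{\le n}$ that is high. Let $\iota_n$ be $W_n^{-1}$ times the mass of the high points of $\B_n$ if $U_n$ is not high, and $0$ otherwise. Then $f_m=0$ and
\[
f_n=(1-p_n)f_{n-1}+p_n\mathbf 1_{\{U_n\text{ high}\}}+\iota_n .
\]
So $(f_n)$ is a submartingale, and $\sum_{m<n\le N}\E\iota_n=\E f_N\le\pi_m(t)$ by \eqref{spine}. The time $\sigma=\inf\{n:f_n>1/2\}$ therefore satisfies $\P(\sigma\le N)\le2\pi_m(t)$.

This time we set
\[
Y_n=\frac1{W_n}\sum_{x\in\B_{\le n}\text{ high}}\m(x)v_n(\gamma^+(x)),
\]
and $\zeta_n=\bar v_n(\gamma^+(U_n))$ if $U_n$ is high, $\zeta_n=0$ otherwise. Then $Y_m=0$ and
\[
Y_n=Y_{n-1}+\zeta_n-\E_{n-1}\psi(\zeta_n)+v_n(\emptyset)\iota_n .
\]
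By assumption $v_n(\emptyset)\le1$. On $\{n\le\sigma\}$ we may apply \eqref{reverse} conditionally, and we obtain
\[
\E_{n-1}\big[1-\e^{-4Y_n}\big]\le1-\e^{-4Y_{n-1}}+4\E_{n-1}\iota_n .
\]
Hence $\P(Y_{N\wedge\sigma}=\infty)\le4\pi_m(t)$, and $\P(Y_N=\infty)\le6\pi_m(t)$.

If $Y_N<\infty$, every high point $x\in\B_{\le N}$ has $\|\gamma^+(x)\|\le t$. Moreover, a single point of $\B_k$ with $k>m$ has length at most $t$, since otherwise $\cC_{k-1}(t)\ge\psi(\infty)=1$. Cutting $\gamma_m(x)$ just before and just after its first high point gives $\|\gamma_m(x)\|\le3t$. We let $N\to\infty$.

\paragraph{Zero--one law.}
The sequence $(R_m)$ is non-increasing, so the two bounds show that $R_m\to0$ almost surely if and only if \eqref{B} holds. As $R_m$ depends only on $(U_k)_{k>m}$, the event $\{R_m\to0\}$ is a tail event. \qed

\subsection{A sufficient condition}

\begin{lemma}\label{entropy}
Let $h_k\ge0$ tend to $0$, with $\sum p_kh_k<\infty$ and $\sum h_k^\downarrow/k<\infty$. Then almost surely
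\[
\sup_x\sum_{k\in J(x),\,k>m}h_k\underset{m\to\infty}{\longrightarrow}0.
\]
\end{lemma}

\begin{proof}
For $l\in\mathbb Z$ let $K_l=\{k:2^{-l}<h_k\le2^{1-l}\}$ and $Q_l=\max_x|J(x)\cap K_l|$. Summing over the last index of $K_l$ on a line and using \eqref{spine}, we get
\[
\E\,\e^{Q_l}\le1+\e|K_l|\exp\Big((\e-1)\sum_{k\in K_l}p_k\Big).
\]
So $\E Q_l\le\e\log(1+|K_l|)+2\sum_{k\in K_l}p_k$. We also have
\begin{equation}\label{integral}
\frac12\sum_l2^{-l}\log(1+|K_l|)\le\int_0^\infty\log\big(1+\#\{k:h_k>z\}\big)\,dz=\sum_kh_k^\downarrow\log(1+1/k).
\end{equation}
Thus $\sum_l2^{-l}Q_l<\infty$ almost surely. Since each $K_l$ is finite, the lemma follows by dominated convergence.
\end{proof}

\section{An explicit criterion in the additive case}\label{sec:add}

In this section $\|\gamma\|=\sum_{x\in\gamma}y(x)$ for a function $y\ge0$. With $y(X_k)=0$ when $X_k$ is absent, put
\[
h_k=\max_{\B_k}y,\qquad q_k(z)=\P(y(X_k)\ge z),\qquad S_{m,n}=\sum_{m<k\le n}y(X_k).
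\]
We assume that there are a positive non-decreasing sequence $L_k\to\infty$ and a constant $C\ge1$ such that, for all $k$ and all $L>0$,
\begin{equation}\label{H}
L_{k+1}\le L_k+C,\qquad p_k\le\frac C{L_k},\qquad\sum_{k:\,L\le L_k\le2L}p_k\le C,\qquad q_k(h_k/2)\ge\frac{h_k}{CL_k}.
\end{equation}
It follows that $h_k\le C^2$, that $\sum p_k/L_k<\infty$, and that $\sum_{k>m}p_k^2\le K/L_m$ with $K=2C^2$. An admissible pair satisfies $r\le\e\Pi_{m,n}(z)$ or $r\le1+\log L_m$. In particular $g(m,n)$ is finite.

\begin{proposition}\label{additive}
Assume \eqref{H}. If \eqref{Econd} holds, then $R_m\to0$ almost surely. Otherwise $R_1=\infty$ almost surely.
\end{proposition}

\subsection{The condition is sufficient}

Assume \eqref{Econd}. Let $\Gamma(m)$ be the supremum of $\sum_ig(m_i,n_i)$ over finite families of disjoint long intervals contained in $(m,\infty)$. Then $\Gamma(m)\to0$, since otherwise we could concatenate finite families into one with an infinite sum. Also $h_k\to0$. Indeed, if $h_k\ge z>0$ infinitely often, then $(1,z)$ is admissible for infinitely many disjoint long intervals.

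Let $n_j=\max\{k:L_k\le\exp(2^j)\}$ and $I_j=(n_{j-1},n_j]$. By \eqref{H}, $L_{n_j}\sim\exp(2^j)$. We only consider large $j$, so that $(n_{j-3},n_j]$ is long. Put
\[
g_j=g(n_{j-3},n_j),\qquad\kappa_j=\lceil L_{n_{j-3}}\rceil,\qquad T_j=\E S_{n_{j-1},n_j}.
\]
Then $\sum T_j<\infty$, and $\sum g_j<\infty$ by splitting according to $j$ modulo $3$. We treat three kinds of indices in turn.

\paragraph{Short indices.}
Call $k$ \emph{short} if $h_k\le1/L_k$. By \eqref{H}, the number of $k$ with $L_k\le L$ and $h_k>1/L$ is at most $CL^2\sum_{L_k\le L}p_k=O(L^3)$. So there are $O(z^{-3})$ short indices with $h_k>z$. By Lemma~\ref{entropy}, the contribution of the short indices to $R_m$ tends to $0$. The same count shows that $I_j$ contains $O(\exp(3\cdot2^j))$ indices that are not short.

\paragraph{Ordinary indices.}
Call \emph{tall} the $\kappa_j$ indices of $I_j$ with the largest $h_k$, with ties broken arbitrarily. If $|I_j|<\kappa_j$, all its indices are tall. An index is \emph{ordinary} if it is neither short nor tall. Let $S'$ and $\Pi'(z)$ be the sums of $y(X_k)$ and $q_k(z)$ over the ordinary $k\in I_j$. We may suppose that there is such an index.

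If $0<z\le h_k$ for an ordinary $k\in I_j$, then $(1,z)$ is admissible for $(n_{j-3},n_j]$. In particular $h_k\le g_j$. For such $z$, the pair $(r,z)$ with $r=\lfloor g_j/z\rfloor+1$ is not admissible, so it violates the second inequality in the definition. With $\beta=\log L_{n_{j-3}}$ and $\theta=\beta/(2g_j)$, this gives
\[
\Pi'(z)\le r\,\e^{-\beta/(r-1)}\le\frac{2g_j}z\,\e^{-2\theta z}.
\]
For all other $z$ we have $\Pi'(z)=0$. Splitting the next integral at $1/\theta$, we get
\[
\log\E\,\e^{\theta S'}\le\int_0^\infty\theta\e^{\theta z}\Pi'(z)\,dz\le\e\theta T_j+\beta .
\]
So $\P(S'>\e T_j+100g_j)\le\e^{-49\beta}$, and $\beta\sim2^{j-3}$. We now use \eqref{spine}, a union bound over the last ordinary index of $I_j$ on a line, and the Borel--Cantelli lemma. Almost surely, for large $j$, the ordinary indices of $I_j$ contribute at most $\e T_j+101g_j$ to any line. This bound is summable.

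\paragraph{Tall indices.}
Let $\mathcal P_j$ consist of the tall indices of $I_j$ and, for each $l\in\{0,\dots,j\}$, the first $\kappa_j$ indices $k>n_j$ with $h_k\ge2^{-l}$ (all of them if there are fewer). By \eqref{spine}, the probability that $J(U_k)$ contains a tall index of $I_j$ for some $k\in\mathcal P_j$ is at most
\[
(j+2)\,\kappa_j^2\,C\exp(-2^{j-1}).
\]
This is summable, so almost surely the event fails for large $j$.

Consider two consecutive tall indices on a line, lying in $I_j$ and $I_{j'}$ with $j$ large, and call the second one $k$. Then $k\notin\mathcal P_j$, so $j'>j$. If $h_k>2^{-j}$, choose $l\in\{0,\dots,j\}$ with $2^{-l}\le h_k<2^{1-l}$. At least $\kappa_j$ indices in $(n_j,k)$ have $h\ge2^{-l}$, so $(1,2^{-l})$ is admissible for $(n_{j-3},n_{j'}]$. In all cases,
\[
h_k\le2^{-j}+2g(n_{j-3},n_{j'}).
\]
The intervals $(n_{j-3},n_{j'}]$ arising along one line split into four families of disjoint long intervals. So, if $m+1\in I_j$, the tall indices contribute at most $\sup_{k>m}h_k+2^{1-j}+8\Gamma(n_{j-3})$ to $R_m$. This tends to $0$. \qed

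\subsection{The condition is necessary}

If $\sum_k\E y(X_k)=\infty$, then $\sum_ky(X_k)=\infty$ almost surely, because the terms are independent and uniformly bounded. Theorem~\ref{wrt} then gives $R_1=\infty$.

Suppose now that this series converges and that \eqref{Econd} fails. There are disjoint long intervals $(m_i,n_i]$, listed from left to right, with admissible pairs $(r_i,z_i)$ such that $\sum r_iz_i=\infty$. The terms with $r_i\le\e\Pi_{m_i,n_i}(z_i)$ are at most $\e\,\E S_{m_i,n_i}$, so they have a finite sum. The other terms have $r_i\le1+\log L_{m_i}$. Among them, those with $z_i\le L_{m_i}^{-1/4}$ also have a finite sum, since $L_{m_{i+1}}\ge L_{m_i}^2$. We discard both kinds of terms, and keep a suitable residue class modulo $4$ of the remaining ones. We may thus assume that $m_1$ is large and that
\begin{equation}\label{thin}
r_i>\e\Pi_{m_i,n_i}(z_i),\qquad z_i>L_{m_i}^{-1/4},\qquad L_{m_{i+1}}\ge L_{n_i}^5,\qquad\sum_ir_iz_i=\infty.
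\end{equation}

\paragraph{A linear lower bound.}
Put $\cC_k(t)=\infty$ for $t<0$, and define $\cC_k(0)$ as for positive $t$. The function $\cC_k$ is non-increasing, and \eqref{rec} becomes
\begin{equation}\label{recadd}
\cC_{k-1}(t)=(1-p_k)\cC_k(t)+\psi\Big(\frac1{W_k}\sum_{x\in\B_k}\m(x)\,\cC_k(t-y(x))\Big).
\end{equation}
Let $M>0$ and $u_k=\min(\cC_k,M)$. As $\psi(z)\ge z-z^2$,
\begin{equation}\label{step}
u_{k-1}(t)\ge\E\,u_k(t-y(X_k))-p_k^2M^2 .
\end{equation}
By iteration, for $m\le n$ and $z\ge0$,
\begin{equation}\label{linear}
\cC_n(t)\ge M\quad\Longrightarrow\quad\cC_m(t+z)\ge M\,\P(S_{m,n}\ge z)-KM^2/L_m .
\end{equation}

\paragraph{The gain on one interval.}
Write $(m,n,r,z)$ for $(m_i,n_i,r_i,z_i)$. We claim that for every real $t$,
\begin{equation}\label{claim}
\cC_{m_{i+1}}(t)\ge L_n\quad\Longrightarrow\quad\cC_m(t+rz/16)\ge L_m^{1/5}.
\end{equation}
First, \eqref{linear} with zero shift and $M=L_k/(2K)$ gives $\cC_k(t)\ge L_k/(4K)$ for all $k\le n$. From now on, take $M=L_m^{1/2}$.

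Suppose $r\ge9$. Let $r'=\lfloor(r-1)/8\rfloor\ge r/16$ and $\rho=\Pi_{m,n}(z)/r$. Then $L_m^{-1/(r-1)}\le\rho<1/\e$, and $q_k(z)\le C/L_m\le\rho$ for $k>m$. So we can form $r'$ disjoint subsets of $(m,n]$ on each of which the $q_k(z)$ add up to a number in $[\rho,2\rho]$. Each subset contains an index with $y(X_k)\ge z$ with probability at least $1-\e^{-\rho}\ge\rho^2$. Therefore
\[
\P(S_{m,n}\ge r'z)\ge\rho^{2r'}\ge L_m^{-1/4},
\]
and \eqref{linear} gives $\cC_m(t+r'z)\ge L_m^{1/4}-K\ge L_m^{1/5}$.

Suppose $r\le8$, and follow $u_k(t+z/2)$ as $k$ goes down from $n$ to $m$. By \eqref{step}, its decreases add up to at most $KM^2/L_m=K$. When $h_k\ge z$, \eqref{recadd} and the last inequality in \eqref{H} give
\[
\cC_{k-1}(t+z/2)\ge u_k(t+z/2)-CL_m^{-1/2}+\psi\Big(\frac z{4CK}\Big)\ge u_k(t+z/2)+L_m^{-1/3}.
\]
There are at least $L_m$ such indices and $L_m^{2/3}-K>M$, so the sequence reaches $M$. It therefore ends at a value at least $M-K\ge L_m^{1/5}$. This proves \eqref{claim}.

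\paragraph{Conclusion.}
Start from $\cC_{m_{j+1}}(-1)=\infty$ and apply \eqref{claim} to the intervals $j,j-1,\dots,i$, which \eqref{thin} allows. Letting $j\to\infty$ gives $\cC_{m_i}(t)\ge L_{m_i}^{1/5}$ for all $t$ and $i$. By Theorem~\ref{wrt}, $\P(R_1>t)\ge1-\exp(-L_{m_i}^{1/5})$, which tends to $1$ as $i\to\infty$. \qed

\section{Application to growing random graphs}\label{sec:appl}

\subsection{Construction in continuous time}\label{sec:cont}

We use Kendall's representation \cite{K}. If $\xi$ is a standard exponential variable and $\mathcal N$ an independent Poisson process of rate $1$, then $1+\mathcal N(\xi(\e^t-1))$ is a Yule process of rate $1$ started from one individual.

Let $\tau_k$ be the time at which $G_k$ is added, with $\tau_1=0$. Represent each edge $e$ of $G_k$ by a segment of length $\xi_e\e^{-\tau_k}$, where the $\xi_e$ are independent standard exponentials. Let Poisson marks fall on the existing segments with intensity $\e^t\,dt\,dx$, and glue the next graph at each mark. The marks on one segment have independent uniform positions, so their successive ranks are independent and uniform. Hence, once the lengths are forgotten, the edges of the current graph split independently at rate $1$. The jump chain is $(H_n)$, and
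\[
\tau_k-\tau_{k-1}=\epsilon_k/W_{k-1},
\]
where the $\epsilon_k$ are independent standard exponentials, independent of the jump chain. Since $\sum W_k^{-2}<\infty$, the limit $\Xi=\lim\e^{\tau_n}/s_n$ exists in $(0,\infty)$ almost surely.

If $(s_n)$ is bounded, each edge is split finitely many times, and its limiting length is at least $1/\sup s_n$. Suppose now that $s_n\to\infty$. On a given segment, the number of marks in a subinterval at time $\tau_N$, divided by $s_N$, converges to $\Xi$ times its length. By the Glivenko--Cantelli theorem this is uniform over subintervals. So $\cH_n$ is the union of the segments of $G_1,\dots,G_n$, dilated by $\Xi$. Let $H_N^m$ be the subgraph of $H_N$ formed by the subdivided $G_1,\dots,G_m$. We record three facts.
\begin{enumerate}
\item[(F1)] For fixed $m$, the inclusion of $(H_N^m,s_N^{-1}\dgr)$ into $\cH_m$ has distortion tending to $0$, and its image becomes dense.
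\item[(F2)] An edge $e\in G_k$ has length $\lambda_e=(1+o(1))\xi_e/s_k$ in $\cH$, uniformly in $e$ as $k\to\infty$. Given $(\xi_e)$ and $(\tau_k)$, the gluing points are independent, and each is uniform on the segments already present.
\item[(F3)] If $E_n$ is a set of edges of $H_n$ determined by the first $n$ steps, then its total length in $\cH_n$ is almost surely $(|E_n|+o(W_n))/s_n$.
\end{enumerate}
For (F3), the Markov property shows that the edge lengths of $\cH_n$, divided by $\Xi\e^{-\tau_n}$, are independent standard exponentials given the first $n$ steps. A fourth moment bound and the Borel--Cantelli lemma conclude, since $W_n\ge n$.

\begin{lemma}\label{necA}
If \eqref{A} fails, then $\cH$ is almost surely not compact.
\end{lemma}

\begin{proof}
If infinitely many $G_k$ contain an edge whose limiting length exceeds a fixed positive number, the midpoints of these edges are uniformly separated and $\cH$ is not compact. This is the case when $(s_n)$ is bounded, since then $\sum1/W_n<\infty$ and infinitely many $a_k$ are positive. Suppose $s_n\to\infty$. If $\log(1+a_k)\ge\epsilon s_k$ along a subsequence, then along it $\max_{e\in G_k}\xi_e\ge\frac12\log a_k$ with probability tending to $1$. By (F2) we are in the same situation.

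It remains to treat $\sum a_k/(W_ks_k)=\infty$. Condition on $(\xi_e)$ and $(\tau_k)$. By (F2) we are in the setting of Section~\ref{sec:wrt}, each edge $e$ giving two points of mass $\lambda_e/2$: its middle half and the rest. If the line of a gluing point contains the middle half of $e$, this contributes at least $\lambda_e/4$ to its distance to the root. By (F3), the total length $\Lambda_k$ of $\cH_k$ is $O(W_k/s_k)$. So, for some random $\eta>0$,
\[
\sum_k\sum_{e\in G_k}\frac{\lambda_e}{2\Lambda_k}\min(\lambda_e/4,1)\ge\eta\sum_k\sum_{e\in G_k}\frac{\min(\xi_e,1)^2}{W_ks_k}=\infty\quad\text{a.s.}
\]
By \eqref{spine}, the distance from the root to the $n$-th gluing point tends to infinity in probability. Thus $\cH$ is unbounded.
\end{proof}

\subsection{Reduction to a tightness property}

Define the non-increasing sequence
\[
\Delta_m=\sup_{N\ge m}\ \max_{v\in H_N}\ s_N^{-1}\dgr(v,H_N^m).
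\]

\begin{proposition}\label{tight}
Suppose $s_n\to\infty$. Almost surely, if $\Delta_m\to0$ then the conclusions of Theorem~\ref{main}(i) hold, and if $\Delta_m\not\to0$ then the conclusion of Theorem~\ref{main}(ii) holds.
\end{proposition}

\begin{proof}
Suppose first that $\Delta_m>2\epsilon$ for all $m$, that $\cH$ is compact, and that the rescaled $H_N$ converge to $\cH$. Let $P$ be the largest number of points of $\cH$ at mutual distances greater than $\epsilon$. By density, we can choose $P$ such points among the vertices of some $H_m$. Their mutual distances exceed some $\epsilon'\in(\epsilon,2\epsilon)$. For infinitely many $N$, some vertex of $H_N$ is at rescaled distance more than $2\epsilon$ from $H_N^m$. By (F1), infinitely many $H_N$ thus contain $P+1$ points at mutual rescaled distances at least $\epsilon'$. So does their limit $\cH$, which is a contradiction.

Suppose now that $\Delta_m\to0$. By (F1), every point of $\cH$ is within distance $\Delta_m$ of $\cH_m$, so $\cH$ is compact. Projecting on $H_N^m$ and using (F1) again, we see that the inclusion of $(H_N,s_N^{-1}\dgr)$ into $\cH$ has distortion tending to $0$ and that its image becomes dense. It remains to prove that the measures converge weakly on $\cH$.

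For an edge $f$ of $H_m$, let $K_f\subset\cH$ consist of $f$ and everything glued onto it later. The largest diameter of the $K_f$ tends to $0$ as $m\to\infty$. Indeed, it is at most $2\Delta_l$ plus the largest length of an edge of $H_m^l$, for any $l\le m$. So it suffices to show that each of our measures splits, up to a vanishing remainder, into parts carried by the $K_f$, whose masses have limits that do not depend on the measure considered.

Let $F_n$ be the proportion of the edges of $H_n$ that lie in $K_f$, and let $\chi_n$ indicate that step $n$ splits one of them. With $p_n=(a_n+1)/W_n$, we have $F_n-F_{n-1}=p_n(\chi_n-F_{n-1})$. So $(F_n)$ is a bounded martingale, with limit $F_\infty$. This deals with the degree measure, which picks an endpoint of a uniform edge. By (F3) it also deals with the length measure.

Step $n$ adds $b_n=|V(G_n)|\le a_n+1$ vertices. Let $V_n=|V(H_n)|$. If $W_n=O(V_n)$, then $b_n/V_n=O(p_n)$, so the martingale $\sum_n(b_n/V_n)(\chi_n-F_{n-1})$ is bounded in $L^2$. Kronecker's lemma gives $V_n^{-1}\sum_{m<k\le n}b_k\chi_k\to F_\infty$, which deals with the uniform measure.
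\end{proof}

\subsection{The graphs as a weighted recursive tree}\label{sec:names}

We give names to the edges of $H_n$. An edge of $G_k$ initially bears its own name. When step $k$ splits the edge named $U_k$, one half, chosen by a fixed rule, keeps this name and the other is named $*_k$. Put $\B_1=E(G_1)$ and $\B_k=E(G_k)\cup\{*_k\}$ for $k\ge2$, with unit masses. The $U_k$ are then independent and uniform on $\B_{\le k-1}$, as in Section~\ref{sec:wrt}. We define $\|\cdot\|$ by \eqref{norm}, ignoring the stars. It satisfies \eqref{gauge}, and \eqref{rec} reduces to \eqref{recintro}. So $\pi_m$ and $\cC_m$ are those of the introduction.

Since $1/s_n-1/s_{n+1}=1/((W_n+1)s_n)$, the series $\sum1/(W_ns_n)$ always converges. Hence \eqref{A} implies
\begin{equation}\label{ps}
\sum_kp_k/s_k<\infty .
\end{equation}
As $W_n\to\infty$, we have $\sum p_k=\infty$, so \eqref{A} also implies $s_n\to\infty$.

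\begin{proposition}\label{compare}
Under \eqref{A}, almost surely, $R_m/48-o(1)\le\Delta_m\le32R_m+o(1)$ as $m\to\infty$.
\end{proposition}

\begin{proof}
For $e\in G_k$ and $N\ge k$, let $d_N(e)$ be the distance in $H_N$ from the root of $G_k$ to the nearer endpoint of $e$, and let $l_N(e)$ be the number of pieces of $e$ in $H_N$, both divided by $s_N$.

Consider the edge of $H_N$ named $x$, and let $e_1,\dots,e_r$ be the points of $\gamma_m(x)$ other than stars. If $r=0$, this edge lies in $H_N^m$. Otherwise, by induction on the steps, it is a piece of $e_r$, the graph containing $e_{i+1}$ is glued on $e_i$, and the graph containing $e_1$ is glued on $H_N^m$. So the rescaled distance from either endpoint of this edge to $H_N^m$ lies between $\sum_id_N(e_i)$ and $\sum_i(d_N(e_i)+l_N(e_i))$. Define the \emph{defects} $\delta(*_k)=0$ and
\[
\delta(e)=\sup_{N\ge k}\Big[l_N(e)+\max\big(0,\ d_N(e)-32y_N(e),\ y_N(e)/48-d_N(e)\big)\Big].
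\]
Since an initial part of a line is a line, it is enough to show that almost surely
\begin{equation}\label{defect}
\sup_x\sum_{x'\in\gamma_m(x)}\delta(x')\underset{m\to\infty}{\longrightarrow}0 .
\end{equation}
Below, $C$ denotes absolute constants.

\emph{Step 1: the defects along a given line.}
Fix $x$ and condition on $\gamma(x)$. Write $J=J(x)$, and let $x_k$ be the point of the line in $\B_k$ for $k\in J$. The conditioning fixes $(U_k)_{k\in J}$, and does not affect the joint law of the other $U_k$ and of the $\epsilon_k$. Introduce the clock
\[
\tau_n^x=\sum_{2\le k\le n,\ k\notin J}\epsilon_k/W_{k-1}.
\]
For this clock the steps in $J$ take no time, and apart from these steps all edges split independently at rate $1$. For $k\in J$ and $f\in\B_k$, define the \emph{family} of $f$ recursively: it contains $f$, and every $*_i$ with $i\notin J$ whose parent $U_i$ is in the family. Let $Z_f(t)$ be its size at time $\tau_k^x+t$. The families are disjoint, so the $Z_f$ are independent Yule processes.

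A step in $J$ splits a piece of an original edge that belongs to $\gamma(x)$. This has two consequences when $x_k=e$ is an edge of $G_k$.
\begin{itemize}
\item The pieces of any other edge $f$ of $G_k$ are exactly the members of its family. As $D_e$ does not depend on the length of $e$, we get $s_Nd_N(e)=D_e\big((Z_f(\tau_N^x-\tau_k^x))_f\big)$.
\item The pieces of $e$ form the family of $e$ and the families of some $*_i$ with $i\in J$ and $i>k$. Each $*_i$ is used by only one edge $e$.
\end{itemize}

The clocks $\tau^x$ are uniformly close to $\tau$. Indeed $\sum_kp_k/W_{k-1}\le1$ by telescoping, and $\epsilon_k/W_{k-1}\le k^{-1/2}$ eventually. So Lemma~\ref{entropy} applies, given $(\epsilon_k)$, to $h_k=\epsilon_k/W_{k-1}$. Hence there is an almost surely finite $m_0$ such that
\[
\frac12\le\frac{s_k}{s_N}\exp(\tau_N^x-\tau_k^x)\le2\qquad\text{for all $x$ and all }N\ge k>m_0 .
\]
For such $k$, take $t=\tau_N^x-\tau_k^x$ and use the notation of Lemma~\ref{fpp} in the appendix, applied to $G_k$ and $e$. Then $s_kd_N(e)$ is within a factor $2$ of $D_t$, and $s_ky_N(e)$ is within a factor $2$ of $\phi_t$. So the maximum in the definition of $\delta(e)$ is at most $2\Phi/s_k$.

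For $k\in J\setminus\{1\}$, let $\Phi_k^x$ be a small absolute constant times
\[
\Phi+\sup_t\e^{-t}Z_{x_k}(t)+\sup_t\e^{-t}Z_{*_k}(t),
\]
where $\Phi$ is omitted if $x_k=*_k$. Put $\Phi_1^x=0$. By Doob's inequality, $\P(\sup_t\e^{-t}Z_f(t)>z)\le2\e^{-z/2}$. Together with Lemma~\ref{fpp}, this allows us to choose the constant so that, given $\gamma(x)$,
\begin{equation}\label{Phi}
\text{the $\Phi_k^x$, $k\in J(x)$, are independent and satisfy }\E\exp(\Phi_k^x)\le2 .
\end{equation}
We have shown that for all $x$ and all $m\ge m_0$,
\begin{equation}\label{line}
\sum_{x'\in\gamma_m(x)}\delta(x')\le C\sum_{k\in J(x),\,k>m}\frac{\Phi_k^x}{s_k}.
\end{equation}

A union bound over all lines would be too costly when $W_n$ makes large jumps. Call $k$ \emph{heavy} if $p_k\ge1/2$, so that $1$ is heavy. We cut each line $\gamma(x)$ at its last heavy index $b(x)$.

\emph{Step 2: before the last heavy index.}
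For a heavy $b\ge2$, let $J_b$ be the set of $k\in J(*_b)$ such that no heavy element of $J(*_b)$ lies strictly between $k$ and $b$. If $k<b$ and there are $i$ heavy indices in $(k,b)$, then $\P(k\in J_b)\le p_k2^{-i}$ by \eqref{spine}. Also $\P(b\in J_b)=1\le2p_b$. So
\[
\E\sum_{b\ge2\text{ heavy}}\ \sum_{k\in J_b}\frac{\Phi_k^{*_b}}{s_k}\le4\sum_k\frac{p_k}{s_k}<\infty .
\]
If $b'<b$ are consecutive heavy indices of a line, its points with indices in $[b',b)$, followed by $*_b$, form the final part of $\gamma(*_b)$ indexed by $J_b$. Apply \eqref{line} to each of these parts. The total defect of the points of $\gamma_m(x)$ with index less than $b(x)$ is at most $C$ times the above double sum restricted to $k>m$. This bound does not depend on $x$ and tends to $0$ almost surely.

\emph{Step 3: from the last heavy index on.}
Let $I_j=\{k:2^j\le s_k<2^{j+1}\}$ and $P_j=\sum_{k:\,s_k<2^{j+1}}p_k$. By \eqref{ps}, $\sum_j2^{-j}P_j<\infty$. Let $x\in\B_n$ with $n\in I_j$, and let $b\le n$ be heavy. On $\{b(x)=b\}$ the line avoids all heavy indices in $(b,n]$. Using \eqref{spine}, then $\prod_{b<k\le n}(1-p_k)=W_b/W_n$ and $(1-p)^{-1}\le\e^{2p}$ for $p\le1/2$, we get
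\[
\E\big[2^{|J(x)|};\,b(x)=b\big]\le4\e^{P_j}\prod_{b<k\le n,\ k\text{ heavy}}(1-p_k)\le4\e^{3P_j}\frac{W_b}{W_n}.
\]
Since $W$ at least doubles at each heavy index, $\sum_{b\text{ heavy}}1/W_b\le2$. With \eqref{Phi}, this yields
\[
\E\sum_{n\in I_j}\sum_{x\in\B_n}W_{b(x)}^{-2}\exp\Big(\sum_{k\in J(x)}\Phi_k^x\Big)\le8P_j\e^{3P_j}\le8\e^{4P_j}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely, for all large $j$ and all $x$ with block index in $I_j$,
\[
\sum_{k\in J(x)}\Phi_k^x\le2\log W_{b(x)}+4P_j+j .
\]
Now take any line, with last heavy index $b$, and consider its points with index at least $\max(b,m+1)$. For each $j$, apply the last bound and \eqref{line} to the last of these points with index in $I_j$, if there is one. For large $m$, the points with index in $I_j$ then have total defect at most $C2^{-j}(\log W_b+P_j+j)$. Summing over $j$ gives at most
\[
C\,\frac{\log W_b}{s_{\max(b,m)}}+C\sum_{j:\,2^{j+1}>s_m}2^{-j}(P_j+j).
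\]
As $b$ is heavy, $W_b\le2(a_b+1)$. By \eqref{A}, both terms tend to $0$ as $m\to\infty$, uniformly in $b$. This proves \eqref{defect}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
If \eqref{A} fails, apply Lemma~\ref{necA}. If it holds, then $s_n\to\infty$. By Proposition~\ref{compare} and Theorem~\ref{wrt}, the event $\{\Delta_m\to0\}$ has probability $1$ under \eqref{B} and probability $0$ otherwise. Proposition~\ref{tight} concludes. Finally $|V(H_n)|\ge n$, and $|V(H_n)|=W_n+1$ for trees.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{series}]
We have $y_N(e)\le2h_k$ for $e\in G_k$, and $p_kh_k\le2a_kh_k/W_k$. Lemma~\ref{entropy} gives $R_m\to0$ almost surely, and Theorem~\ref{wrt} gives \eqref{B}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iid}]
Write $\alpha=1/(c+1)$ and $\mathsf d_n=\diam(G_n)$. Almost surely $W_n\sim(c+1)n$, so \eqref{A} holds. In continuous time, the number of edges is a Markov branching process in which each individual is replaced at rate $1$ by a number of individuals distributed as $a_2+2$. By the Kesten--Stigum theorem \cite[Section III.7]{AN}, $\e^{-(c+1)\tau_n}W_n$ has a finite limit, which is almost surely positive if $\E[a_2\log^+a_2]<\infty$ and zero otherwise. In the first case $s_n/n^\alpha$ has a positive finite limit. In the second case it tends to infinity, and so does $n^{-\alpha}\diam(H_n)$ by (F1).

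If $\E[\mathsf d_2^{c+1}]=\infty$, the Borel--Cantelli lemma gives $\limsup n^{-\alpha}\mathsf d_n=\infty$. As $\diam(H_n)\ge\mathsf d_n$, this proves the second assertion.

Suppose that both moments are finite. We check the hypotheses of Corollary~\ref{series}, where we may replace $h_n$ by $n^{-\alpha}\mathsf d_n$. We have $\E\#\{n\ge2:h_n>z\}\le z^{-(c+1)}\E[\mathsf d_2^{c+1}]$. So $h_n\to0$, and by Jensen's inequality the integral in \eqref{integral} is almost surely finite. Next, $h_n>n^{-\alpha/2}$ implies $a_n\ge\mathsf d_n>n^{\alpha/2}$. Therefore
\[
\sum_n\frac{a_nh_n}n\le\sum_n\frac{a_n}{n^{1+\alpha/2}}+\Big(\sup_nh_n\Big)\sum_n\frac{a_n}n\mathbf 1_{\{a_n>n^{\alpha/2}\}} .
\]
Both series on the right have finite expectation, the second because $\E[a_2\log^+a_2]<\infty$. We conclude by applying Theorem~\ref{main} conditionally on $(G_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
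(a) Condition \eqref{A} holds. Use the blocks of Section~\ref{sec:names}, with $y(e)=d(e)/s_k$ for $e\in G_k$ and $y(*_k)=0$. The resulting additive length is within a factor $2$ of \eqref{norm}. By Theorems~\ref{main} and \ref{wrt} and Proposition~\ref{additive}, we only need to check \eqref{H}.

We have $L_{k+1}-L_k=a_{k+1}/s_{k+1}$ and $p_kL_k\le(a_k+1)/s_k$, and both are bounded. For some $\eta>0$, $W_k\ge(1+\eta)k$ eventually, so $s_n/s_m=O((n/m)^{1/(1+\eta)})$ for $n\ge m$. Since $W_n\asymp n$, it follows that $L_n\to\infty$, and that $W_n/W_m$ is bounded when $L_n\le2L_m$. This gives the third inequality. Finally, a longest path from the root of $G_k$ contains at least $h_ks_k/2$ edges with $y\ge h_k/2$, which gives the fourth.

(b) First let $\B_k$ be one point of mass $\ell_k$, with $y=\ell_k$. Then \eqref{H} holds, and every point of $\mathcal T$ is within distance $R_m$ of the first $m$ segments. So \eqref{Econd} implies compactness.

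For the converse, let $\B_k$ consist of the two halves of the $k$-th segment, each of mass $\ell_k/2$. Put $y=0$ on the half containing the glued end and $y=\ell_k$ on the other. Again \eqref{H} holds, and $\mathcal T$ has diameter at least $R_1/2$. The $h_k$ are unchanged and the $q_k$ are halved. If $(r,z)$ was admissible and $L_m\ge1$, then $(\max(1,\lfloor r/2\rfloor),z)$ is admissible now, so $g$ is divided by at most $3$. Hence, if \eqref{Econd} fails, it also fails for these blocks, and $R_1=\infty$ almost surely.
\end{proof}

\begin{remark}\label{rearr}
In case (b), the conditions $\ell_k\to0$ and $\sum\ell_k^\downarrow/k<\infty$ imply compactness. Indeed, with $h_k=\ell_k$ in the proof of Lemma~\ref{entropy}, the $i$-th element $k$ of $K_l$ has $p_k\le2/i$. So $\sum p_k\ell_k<\infty$ by \eqref{integral}, and the lemma applies.

The converse is false. Take $\ell_k=k^{-1/2}$, except that $\ell_{2^j}=1/\log(j+2)$ for $j\ge1$. Then $\sum\ell_k^\downarrow/k=\infty$, while $L_k\sim2\sqrt k$ and $\sum\ell_k^2/L_k<\infty$. As explained before \eqref{thin}, only admissible pairs with $z>L_m^{-1/4}$ can make \eqref{Econd} fail. For large $m$, only exceptional segments beyond $m$ have length at least such a $z$. Then $\Pi_{m,n}(z)=O(1/L_m)$, and admissibility forces $r\le2$ and $z\le1/\log L_m$. These bounds are summable over disjoint long intervals, so $\mathcal T$ is compact.
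\end{remark}

\appendix
\section{First-passage distances with Yule edge lengths}\label{app}

Let $e$ be an edge of a finite connected rooted graph, and let $(Z_f)$ be independent Yule processes of rate $1$ indexed by its edges. Put
\[
D_t=D_e\big((\e^{-t}Z_f(t))_f\big),\qquad\phi_t=\E\,D_e\big((\xi_f+\e^{-t})_f\big).
\]
The martingales $\e^{-t}Z_f(t)$ converge almost surely and in $L^2$ to standard exponential variables, so these definitions extend to $t=\infty$.

\begin{lemma}\label{fpp}
Let $\Phi=\sup_{t\ge0}\max(0,\,D_t-8\phi_t,\,\phi_t/12-D_t)$. Then $\P(\Phi>z)\le C\e^{-z/16}$ for all $z\ge0$, where $C$ depends neither on the graph nor on $e$.
\end{lemma}

\begin{proof}
We use Gaussian concentration \cite[Theorems 3.20 and 5.6]{BLM}: a $1$-Lipschitz function $F$ of a standard Gaussian vector has variance at most $1$ and satisfies $\P(|F-\E F|>z)\le2\e^{-z^2/2}$.

\emph{Fixed times.}
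Let $t\in[0,\infty]$, $u=\e^{-t}$ and $D'=D_e((\xi_f+u)_f)$. Write $\xi_f=|g_f|^2/2$ with $g_f$ standard Gaussian in $\mathbb R^2$. Then $\sqrt{D'}$ is the minimum, over paths $\omega$ from the root to an endpoint of $e$, of $\big(u|\omega|+\sum_{f\in\omega}|g_f|^2/2\big)^{1/2}$. So it is $1$-Lipschitz in $(g_f)$. Hence $V=|\sqrt{D'}-\sqrt{\phi_t}|$ satisfies $\P(V>1+z)\le2\e^{-z^2/2}$, and $\E\e^{V^2/4}$ is at most an absolute constant $C_0$. Moreover
\[
\phi_t/2-V^2\le D'\le2\phi_t+2V^2 .
\]

For $0<t<\infty$, the geometric variable $Z_f(t)$ can be realised as $\lceil\xi_f/\lambda\rceil$, where $\lambda=-\log(1-u)\ge u$. Then $uZ_f(t)\le\xi_f+u$. If $t\ge1$, then $\lambda\le2u$ and $uZ_f(t)\ge\max(\xi_f/2,u)\ge(\xi_f+u)/3$. If $t<1$, then $D_t\ge d(e)/3\ge\phi_t/6$. The cases $t=0$ and $t=\infty$ are immediate. In all cases we have a coupling in which $\phi_t/6-V^2\le D_t\le2\phi_t+2V^2$, so
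\begin{equation}\label{mom}
\E\,\e^{D_t/8}\le C_0\e^{\phi_t/4},\qquad\E\,\e^{-D_t/4}\le C_0\e^{-\phi_t/24}.
\end{equation}

\emph{All times.}
The function $\phi$ is continuous and non-increasing on $[0,\infty]$. Let $i\ge0$ be an integer for which $\{t:i\le\phi_t\le i+1\}$ is a non-empty interval $[t_0,t_1]$. As $D_t$ is a minimum of martingales, $\e^{-D_t/4}$ is a submartingale. By \eqref{mom} and Doob's inequality,
\[
\P\Big(\inf_{t\le t_1}D_t<\frac i{12}-z\Big)\le C_0\e^{-i/48-z/4}.
\]
For $t\ge t_0$, $D_t$ is at most the normalised length $M_t$ of a path that is optimal at time $t_0$, and $(M_t)_{t\ge t_0}$ is a martingale. Let $u=\e^{-t_0}$. Given the past at time $t_0$, the variable $M_\infty$ is $u$ times a sum of $D_{t_0}/u$ independent standard exponentials. So the conditional mean of $\e^{M_\infty/16}$ is $(1-u/16)^{-D_{t_0}/u}\le\e^{D_{t_0}/8}$. This bound is trivial if $t_0=\infty$. Thus
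\[
\P\Big(\sup_{t\ge t_0}D_t>8i+z\Big)\le C_0\e^{(1-i)/4-z/16}.
\]
We sum over $i$. Outside an event of probability at most $C\e^{-z/16}$, we have $(\phi_t-1)/12-z\le D_t\le8\phi_t+z$ for all $t$.
\end{proof}

\end{document}
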